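\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Col}{\operatorname{Coll}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Refl}{\mathrm{Ref}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\FD}{\mathbb D}
\newcommand{\FE}{\mathbb E}
\newcommand{\FP}{\mathbb P}
\newcommand{\FQ}{\mathbb Q}
\newcommand{\FR}{\mathbb R}
\newcommand{\FS}{\mathbb S}

\title{An Easton theorem for weak reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

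\begin{document}
\maketitle

\begin{abstract}
For an uncountable regular $\sigma$, let $\theta^*(\sigma)$ be the least
cardinal which weakly reflects at $\sigma$, or $\infty$ if there is none.
From a proper class of supercompact cardinals we build a model of GCH, and
determine exactly which functions can be made equal to $\theta^*$ by
cofinality-preserving forcing over it. The values at different cofinalities
are independent. The value at $\sigma$ can be $\infty$, or any regular
cardinal above $\sigma$ other than a cardinal $\mu^+$ with
$\omega<\cf(\mu)<\sigma$. The exception comes from a Silver-type theorem of ZFC.
\end{abstract}

\section{Introduction}

Weak reflection was introduced by D\v zamonja and Shelah \cite{DS96}.
Cummings, D\v zamonja and Shelah \cite{CDS} showed that it can alternate with
its negation along a sparse sequence of cofinalities. We prove that the first
weakly reflecting cardinal can be prescribed at all cofinalities at once,
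subject to a single restriction.

Throughout, $\sigma$ and $\tau$ are uncountable regular cardinals, and
``almost all'' means ``all in some club''.

\begin{definition} Let $S^\lambda_\rho=\{\alpha<\lambda:\cf(\alpha)=\rho\}$.
\begin{itemize}
\item A function $F$ with values in $\sigma$ \emph{works at} an ordinal
$\alpha$ of cofinality $\sigma$ iff it is strictly increasing on a club in
$\alpha$.
\item $\SNR(\lambda,\sigma)$ holds iff some $F:\lambda\to\sigma$ works at every
point of $S^\lambda_\sigma$. Otherwise $\lambda$ \emph{weakly reflects at}
$\sigma$.
\item $\theta^*(\sigma)$ is the least ordinal which weakly reflects at
$\sigma$, or $\infty$ if there is none. So $\SNR(\lambda,\sigma)$ holds iff
$\lambda<\theta^*(\sigma)$.
\item For regular $\rho<\sigma<\lambda$, $\Refl(\lambda,\sigma,\rho)$ holds iff
each stationary subset of $S^\lambda_\rho$ reflects at some point of
$S^\lambda_\sigma$.
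\end{itemize}
\end{definition}

\begin{fact}[{\cite[Observation 1.2]{DS96}}]\label{least}
If $\lambda=\theta^*(\sigma)<\infty$, then $\lambda$ is a regular cardinal
above $\sigma$, and every $F:\lambda\to\sigma$ fails to work at stationarily
many points of $S^\lambda_\sigma$.
\end{fact}

We need two known lemmas. The first is essentially in \cite{DS96}, and the
second is a variant of a theorem of Cummings and Shelah \cite{CS}.

\begin{lemma}\label{works}
Let $\seq{\alpha_i:i<\sigma}$ be continuous, increasing and cofinal in
$\alpha$, and let $F:\alpha\to\sigma$. The following are equivalent:
(a) $F$ works at $\alpha$; (b) no fibre of $F$ is stationary in $\alpha$;
(c) $F(\alpha_i)\ge i$ for almost all $i$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Fodor's Lemma. Given (c), thin
the club to those $i$ such that $F(\alpha_k)<i$ for all $k<i$.
\end{proof}

In particular $\Refl(\lambda,\sigma,\omega)$ implies
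$\theta^*(\sigma)\le\lambda$.

\begin{lemma}\label{omega}
For every $F:S^\lambda_\omega\to\sigma$ there is $F^*:\lambda\to\sigma$ which
works at each $\alpha\in S^\lambda_\sigma$ where no fibre of $F$ reflects.
\end{lemma}

\begin{proof}
Let $F^*$ extend $F$. For $\omega<\cf(\beta)<\sigma$, let $F^*(\beta)$ be the
least $v<\sigma$ such that $\{\gamma\in S^\beta_\omega:F(\gamma)\le v\}$ is
stationary in $\beta$. Given $\alpha$, and $\alpha_i$ as in Lemma~\ref{works},
Fodor's Lemma gives a club $E$ of limit ordinals with $F(\alpha_i)\ge i$ for
$i\in E\cap S^\sigma_\omega$. Then $F^*(\alpha_i)\ge i$ at every limit point
$i$ of $E$.
\end{proof}

Jensen's global square makes $\theta^*$ constantly $\infty$
\cite[Theorem 1.7]{DS96}. The main theorem of \cite{CDS} uses measurable
cardinals to get a regular $\theta$ and two interleaved sequences, separated by
gaps, with $\theta^*(\lambda_i)>\theta$ and $\theta^*(\theta_i)=\theta_i^+$. In
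fact every stationary subset of $\theta_i^+$ consisting of points of cofinality
less than $\theta_i$ reflects in that model. Cummings and Shelah \cite{CS}
found further patterns at $\aleph_3$. From a hypothesis close to 2-hugeness,
D\v zamonja and Shelah \cite{DS03} made $\theta^*(\sigma)$ the successor of a
singular cardinal for one $\sigma$. The model of Cummings, Foreman and Magidor
for the non-compactness of square \cite{CFM03} satisfies
$\theta^*(\aleph_1)=\aleph_{\omega+1}$. Friedman and Levine \cite{FL} have an
Easton theorem for a different question, namely which regular cardinals have a
non-reflecting stationary set of points of a fixed cofinality $\aleph_n$.

One might expect that Fact~\ref{least} is the only constraint on $\theta^*$.
This is false: for example, we will see that GCH implies
$\theta^*(\aleph_3)\ne\aleph_{\omega_1+1}$. The right condition is the
following.

\begin{definition}
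A class function $f$ on the uncountable regular cardinals is
\emph{admissible} iff for every $\sigma$, either $f(\sigma)=\infty$, or
$f(\sigma)$ is a regular cardinal above $\sigma$ which is not of the form
$\mu^+$ with $\omega<\cf(\mu)<\sigma$.
\end{definition}

\begin{theorem}\label{main}
Assume GCH and a proper class of supercompact cardinals. There is a
class-generic extension $W$, satisfying ZFC and GCH, such that the following
are equivalent for every class function $f$ of $W$.
\begin{enumerate}
\item $f$ is admissible.
\item $\theta^*=f$ in some cofinality-preserving class-generic extension of
$W$.
\end{enumerate}
The extension in (2) can be chosen to satisfy GCH, and to satisfy
$\Refl(f(\sigma),\sigma,\omega)$ whenever $f(\sigma)<\infty$ is not the
successor of a singular cardinal of cofinality greater than $\sigma$.
\end{theorem}

The last clause cannot be improved, by Lemma~\ref{large} below. As examples, we
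may have $\theta^*(\sigma)=\sigma^{++}$ for all $\sigma$, or
$\theta^*(\aleph_n)=\aleph_{\omega+1}$ for all $0<n<\omega$. We may also assign
the values $\sigma^+$ and $\infty$ in any pattern whatsoever. For these
two-valued patterns, Theorem~\ref{mahlo} reduces the large cardinal hypothesis
to the optimal one, Mahlo cardinals. It also obtains the full stationary
reflection of \cite{CDS} from weakly compact cardinals.

The proof of Theorem~\ref{main} is arranged as follows.
Section~\ref{zfc} proves the restriction. In Section~\ref{ground} we build $W$,
which has square sequences at uncountable cofinalities and a forcing axiom at
every $\sigma$. Over $W$ we add witnesses to $\SNR(\nu,\sigma)$ for all
$\nu<f(\sigma)$, using the iteration of \cite{CDS}. The main work is to show
that $f(\sigma)$ still weakly reflects at $\sigma$. To do this we thread the
witnesses, as in \cite{CS} and \cite{CFM03}, and prove that enough stationary
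sets survive the threading.

We write $p\le q$ when $p$ is stronger, and use strategic closure as defined in
\cite{CDS}. Recall that countably closed forcing preserves stationary sets of
points of cofinality $\omega$, and stays countably closed in any extension with
no new $\omega$-sequences.

\section{Successors of singulars}\label{zfc}

Let $\mu>\sigma$ be singular of cofinality $\chi$. Let
$\seq{\mu_\zeta:\zeta<\chi}$ be an increasing sequence of regular cardinals
above $\sigma$ with limit $\mu$. A \emph{pseudo-scale} is a sequence
$\seq{g_\alpha:\alpha<\mu^+}$ in $\prod_\zeta\mu_\zeta$ which is increasing
modulo bounded sets; these always exist. A point $\alpha$ is \emph{good} iff
there are an unbounded $X\subseteq\alpha$ and $\zeta_0<\chi$ such that
$\seq{g_\beta(\zeta):\beta\in X}$ is strictly increasing for all
$\zeta\ge\zeta_0$.

For $\beta\in S^{\mu^+}_\omega$, let $\bar g_\beta$ be the pointwise supremum
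of the $g_\gamma$ along some $\omega$-sequence cofinal in $\beta$. If
$\chi>\omega$, a different choice of sequence changes $\bar g_\beta$ only on a
bounded set.

The closest precedents for the next theorem are the compactness theorems for
square-like principles in \cite{CFM04} and in Levine's paper \cite{Lev}, which
also use good points. Part (2) is a standard fact.

\begin{theorem}\label{silver}
Let $\omega<\chi=\cf(\mu)<\sigma<\mu$.
\begin{enumerate}
\item If almost all points of $S^{\mu^+}_\sigma$ are good for some
pseudo-scale, then $\theta^*(\sigma)\ne\mu^+$.
\item If $\rho^\chi<\sigma$ for all $\rho<\sigma$, then all points of
$S^{\mu^+}_\sigma$ are good for every pseudo-scale.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $\theta^*(\sigma)=\mu^+$, and let $F_\zeta$ witness
$\SNR(\mu_\zeta,\sigma)$. For $\beta\in S^{\mu^+}_\omega$ let
\[ F(\beta)=\sup_{\zeta<\chi}F_\zeta(\bar g_\beta(\zeta))<\sigma. \]
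Let $\alpha\in S^{\mu^+}_\sigma$ be good, as witnessed by $\zeta_0$ and an
increasing cofinal sequence $\seq{\xi_k:k<\sigma}$. For limit $i<\sigma$ put
$\alpha_i=\sup_{k<i}\xi_k$ and $e_\zeta(i)=\sup_{k<i}g_{\xi_k}(\zeta)$. If
$\zeta\ge\zeta_0$, then $e_\zeta$ is continuous, increasing and bounded in
$\mu_\zeta$, so $F_\zeta(e_\zeta(i))\ge i$ for almost all $i$. Since
$\chi<\sigma$, one club $E$ serves for all these $\zeta$.

For $i\in E$ of cofinality $\omega$ we have
$\bar g_{\alpha_i}(\zeta)=e_\zeta(i)$ for all large $\zeta$, and so
$F(\alpha_i)\ge i$. Thus no fibre of $F$ reflects at $\alpha$. By
Lemma~\ref{omega} some function works at almost all points of
$S^{\mu^+}_\sigma$, contradicting Fact~\ref{least}.

(2) Let $\seq{\alpha_i:i<\sigma}$ be increasing and cofinal in $\alpha$, and
note that $\chi^+<\sigma$. For $i\in S^\sigma_{\chi^+}$, let $b_i(\zeta)$ be
the least member of $\{g_{\alpha_k}(\zeta):k<i\}\cup\{\mu\}$ which is at least
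$g_{\alpha_i}(\zeta)$. By Fodor's Lemma and the cardinal arithmetic, $b_i$ has
a constant value $b$ on a stationary set $Z$. For $i\in Z$ the set
$\{\zeta:g_{\alpha_i}(\zeta)=b(\zeta)\}$ is bounded, since $b$ also bounds later
functions of the pseudo-scale. Shrinking $Z$, we may assume that the bound is a
fixed $\zeta_0$. If $i<i'$ are in $Z$ and
$g_{\alpha_{i'}}(\zeta)\le g_{\alpha_i}(\zeta)$, then
$b_{i'}(\zeta)\le g_{\alpha_i}(\zeta)\le b_i(\zeta)$, so $\zeta<\zeta_0$. Hence
$\alpha$ is good.
\end{proof}

For instance, ZFC proves that $\theta^*((2^{\aleph_1})^+)$ is never the
successor of a singular cardinal of cofinality $\omega_1$. Under GCH, the
function $\theta^*$ can violate admissibility at $\sigma$, with value $\mu^+$,
only if $\sigma=\rho^+$ and $\cf(\rho)\le\cf(\mu)$.

When $\cf(\mu)>\sigma$ there are obstacles of another kind. They explain the
extra work which this case will require.

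\begin{lemma}\label{large}
Let $\sigma<\chi=\cf(\mu)<\mu<\theta^*(\sigma)$.
\begin{enumerate}
\item If $2^\chi<\mu$, then $\Refl(\mu^+,\sigma,\omega)$ fails.
\item If $\chi$ is measurable, then $\theta^*(\sigma)>\mu^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $F_\zeta$ as above, the map
$\beta\mapsto\seq{F_\zeta(\bar g_\beta(\zeta)):\zeta<\chi}$ is constant on a
stationary $S\subseteq S^{\mu^+}_\omega$. Let $\seq{\alpha_i:i<\sigma}$ be
continuous, increasing and cofinal in some $\alpha<\mu^+$. Since
$\sigma<\chi$, there is one $\zeta$ such that $g_{\alpha_i}(\zeta)$ increases
with $i$, and $\bar g_{\alpha_i}(\zeta)=\sup_{k<i}g_{\alpha_k}(\zeta)$ for all
$i\in S^\sigma_\omega$. Then $F_\zeta(\bar g_{\alpha_i}(\zeta))\ge i$ for
almost all such $i$, so $S$ does not reflect at $\alpha$.

(2) Let $j:V\to M$ be the ultrapower by a measure on $\chi$. Then
$j(\mu)>\mu^+$ and $j(\sigma)=\sigma$, so $\SNR(\mu^+,\sigma)$ holds in $M$. As
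$M$ is closed under $\sigma$-sequences, it holds in $V$.
\end{proof}

\section{The ground model}\label{ground}

We write $\acc(C)$ for the set of limit points of $C$ which belong to $C$.

\begin{definition}\label{sq}
Let $\nu$ be uncountable and regular. $\Sq(\nu)$ holds iff there are a club
$D\subseteq\nu$ and a sequence
$\seq{C_\alpha:\alpha\in\acc(D),\ \cf(\alpha)>\omega}$ such that
\begin{enumerate}
\item $C_\alpha\subseteq D$ is club in $\alpha$, and $\ot(C_\alpha)\le\rho$ for
some regular $\rho<\alpha$;
\item if $\beta\in\acc(C_\alpha)$ and $\cf(\beta)>\omega$, then
$C_\beta=C_\alpha\cap\beta$.
\end{enumerate}
\end{definition}

\begin{definition}
$\FA(\sigma)$ is the following statement. If $\FR$ is ${<}\sigma$-closed and
forces that $\dot S$ is a stationary subset of $S^\sigma_\omega$, then there is
a decreasing sequence $\seq{r_k:k<\sigma}$ in $\FR$ such that
$\{i:\exists k\ r_k\Vdash i\in\dot S\}$ is stationary in $\sigma$.
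\end{definition}

For $\sigma=\omega_1$ this is a form of the axiom $\mathrm{MA}^+$ for countably
closed forcing from \cite{FMS}. The aim of this section is to prove

\begin{theorem}\label{prep}
Under the hypotheses of Theorem~\ref{main} there is a class-generic extension
$W$, satisfying ZFC and GCH, such that
\begin{enumerate}
\item $\Sq(\nu)$ holds in $W$ for every uncountable regular $\nu$;
\item for every $\sigma$, $\FA(\sigma)$ holds in each extension of $W$ by a
countably closed, cofinality-preserving forcing which has a dense subset of
size at most $\sigma$.
\end{enumerate}
\end{theorem}

First we record what the squares are for. Part (2) below is in the spirit of
the constructions of incompact graphs from non-reflecting sets \cite{Sh}.

\begin{lemma}\label{squse}
\begin{enumerate}
\item If $\Sq(\mu^+)$ holds and $\omega<\cf(\mu)<\sigma<\mu$, then
$\theta^*(\sigma)\ne\mu^+$.
\item Let $D,\vec C$ witness $\Sq(\chi)$, let $\sigma<\chi$, and let
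\[ Z_\xi=\{\alpha\in\acc(D)\cap S^\chi_\sigma:\ot(C_\alpha)=\xi\}. \]
For all $\xi,\zeta<\chi$ there is $h_\zeta:\zeta\to\sigma$ such that
$h_\zeta(\gamma)$ tends to $\sigma$ as $\gamma$ increases to $\varepsilon$, for
every $\varepsilon\in Z_\xi$ with $\varepsilon\le\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $C_\alpha$ has size less than $\mu$. Build a pseudo-scale such that
$g_\beta(\zeta)<g_\alpha(\zeta)$ whenever $\beta\in C_\alpha$ and
$|C_\alpha|<\mu_\zeta$. If $\alpha\in\acc(D)$ has cofinality
$\sigma\ge\omega_2$, the points of $\acc(C_\alpha)$ of uncountable cofinality
witness that $\alpha$ is good. Now apply Theorem~\ref{silver}.

(2) The set $Z_\xi$ does not reflect. Indeed, it is bounded below each limit
$\alpha\notin\acc(D)$, and it meets each $\acc(C_\alpha)$ at most once. We use
induction on $\zeta$, the zero and successor steps being trivial. For limit
$\zeta$, take a continuous increasing cofinal sequence
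$\seq{\zeta_k:k<\cf(\zeta)}$ which starts at $0$ and avoids $Z_\xi$. For
$\zeta_k\le\gamma<\zeta_{k+1}$, let $h_\zeta(\gamma)$ be
$\max(k,h_{\zeta_{k+1}}(\gamma))$ if $\cf(\zeta)=\sigma$, and
$h_{\zeta_{k+1}}(\gamma)$ otherwise. Every point of $Z_\xi\cap\zeta$ is
interior to one of these intervals, so $h_\zeta$ is as required.
\end{proof}

The principle $\Sq(\nu)$ persists to cofinality-preserving extensions. So
Theorem~\ref{prep}, Lemma~\ref{squse}(1) and Fact~\ref{least} give the
implication from (2) to (1) in Theorem~\ref{main}.

We turn to the forcing axiom.

\begin{lemma}\label{proj}
Let $\FP$ be countably closed and $\pi:\FE\to\FP$ be order preserving. Suppose
that whenever $\seq{x_n:n<\omega}$ is weakly decreasing in $\FE$ and
$p\le\pi(x_n)$ for all $n$, the sequence has a lower bound $x$ with
$\pi(x)\le p$. Then $\pi$ is a projection with countably closed quotient.
\end{lemma}

\begin{proof}
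Constant sequences show that $\pi$ is a projection. Let $G$ be $\FP$-generic
and let $\seq{x_n}$ be decreasing in $\pi^{-1}[G]$. This sequence is in the
ground model, and by countable closure and genericity some $p\in G$ is below
every $\pi(x_n)$. The images of the lower bounds of $\seq{x_n}$ are dense below
$p$, so one of them is in $G$.
\end{proof}

\begin{definition}
A countably closed forcing $\FD$ is \emph{$\sigma$-tame} iff II has a winning
strategy in the following game. The players build a weakly decreasing sequence
$\seq{d_k:k\le\sigma}$. Player II chooses $d_k$ when $\cf(k)>\omega$, and
player I chooses it otherwise. II wins iff she can always move.
\end{definition}

A $\sigma$-tame forcing adds no $\sigma$-sequences of ordinals, and every
${<}\sigma^+$-closed forcing is $\sigma$-tame.

\begin{lemma}\label{fa}
Let $\kappa>\sigma$ be supercompact, let $C$ be
$\Col(\sigma,{<}\kappa)$-generic, and let $V'=V[C]$. In $V'$, let $\FD$ be
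$\sigma$-tame, and let $\FQ$ be countably closed of size at most $\sigma$. If
$\FD\times\FQ$ keeps $\sigma$ regular, then it forces $\FA(\sigma)$.
\end{lemma}

\begin{proof}
Suppose not. Passing to the part below a condition, we may assume that
$\dot\FR,\dot S$ are forced to be a counterexample. Fix a winning strategy for
II in the game on $\FD$.

Let $\FE$ consist of the pairs $(e,\dot r)$ such that $e$ is a partial play by
this strategy, of successor length less than $\sigma$, and $\dot r$ is a
$\FD\times\FQ$-name for a member of $\dot\FR$. Write $d(e)$ for the last move
of $e$. Put $(e',\dot r')\le(e,\dot r)$ iff $e'$ extends $e$ and
$(d(e'),1)\Vdash\dot r'\le\dot r$. Then $\FE$ is ${<}\sigma$-closed.

The map $\pi(u,(e,\dot r))=((d(e),u),\dot r)$ from $\FQ\times\FE$ to
$(\FD\times\FQ)*\dot\FR$ satisfies the hypothesis of Lemma~\ref{proj}. For
suppose that $((d,u),\dot s)$ is below the images of a decreasing sequence
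$\seq{(u_n,(e_n,\dot r_n))}$. Player I is to move after $\bigcup_n e_n$, so we
may append $d$ to get a partial play $e$. Let $\dot r$ be forced by $(d,1)$ to
be a lower bound of the $\dot r_n$, and to equal $\dot s$ if $\dot s$ is such a
bound. Then $(u,(e,\dot r))$ is as required. It follows that $\FQ\times\FE$
forces $\dot S$ to be stationary.

We claim that in $V'$ there are $q\in\FQ$ and a decreasing sequence
$\seq{x_k:k<\sigma}$ in $\FE$ such that $q$ forces the stationarity of
\[ X=\{i<\sigma:\exists u\in H\ \exists k\ (u,x_k)\Vdash i\in\dot S\}, \]
where $H$ is the $\FQ$-generic filter.

We may assume that $\FQ\subseteq\sigma$, and that $\FE\subseteq\nu$ for some
cardinal $\nu\ge\kappa$. Let $j:V\to M$ witness that $\kappa$ is
$\nu$-supercompact, with $j(\kappa)>\nu$. Then $\FE\in M[C]$. Let
$\mathbb C=\Col(\sigma,[\kappa,j(\kappa)))$. By the absorption property of the
L\'evy collapse \cite[Section 14]{Cum}, $\FE\times\mathbb C$ is equivalent to
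$\mathbb C$ in $M[C]$. So if $H\times K\times C'$ is generic over $V'$ for
$\FQ\times\FE\times\mathbb C$, then $j$ lifts to
$j:V'\to M^*=M[C][K][C']$.

In $M^*$ the filter $K$ is ${<}\sigma$-directed of size at most $\sigma$, so it
is generated by a decreasing sequence $\seq{x_k:k<\sigma}$. Since
$j\res\nu\in M$, the sequence $\seq{j(x_k):k<\sigma}$ is in $M^*$. The set $X$
computed from it and $j(\dot S)$ contains $\dot S^{H\times K}$, because $j$
fixes $\FQ$ and $\sigma$ pointwise. The latter set is still stationary after
adding $C'$. Hence $X$ is stationary in $M^*[H]$, some $q\in H$ forces this
over $M^*$, and the claim follows by elementarity.

Write $x_k=(e_k,\dot r_k)$ for the sequence given by the claim. The union of
the $e_k$ follows a winning strategy, so some $d$ is below all the $d(e_k)$.
As $\pi$ is a projection, $(d,q)$ forces that $\seq{\dot r_k}$ is decreasing
and that each $i\in X$ is forced into $\dot S$ by some $\dot r_k$. Also $X$
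remains stationary after forcing with $\FD$. This is a contradiction.
\end{proof}

Let $\FS(\nu)$ consist of the pairs $(c,\vec C)$ such that $c$ is a closed
bounded subset of $\nu$ and $\vec C$ satisfies the clauses of
Definition~\ref{sq} with $c$ in place of $D$. The order is end-extension. This
forcing is countably closed, and has size $\nu$ under GCH.

\begin{lemma}\label{tame}
If $\sigma<\nu$, the dense set of conditions in $\FS(\nu)$ with
$\max(c)>\sigma$ is $\sigma$-tame.
\end{lemma}

\begin{proof}
At a stage $i$ of uncountable cofinality, let $\gamma_k=\max(c_k)$ for $k<i$.
If the $\gamma_k$ are eventually constant, II repeats the eventual condition.
Otherwise she adds the point $\gamma=\sup_k\gamma_k$ to the union of the
earlier moves, and lets $C_\gamma$ be the closure of $\{\gamma_k:k<i\}$ below
$\gamma$. Its order type is at most $\sigma<\gamma$.

If $\beta\in\acc(C_\gamma)$ has uncountable cofinality, so does the least $k$
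with $\gamma_k\ge\beta$. Hence II defined $C_\beta$ at stage $k$, and
$C_\beta=C_\gamma\cap\beta$.
\end{proof}

So $\FS(\nu)$ adds no sequences of length less than $\nu$, and forces
$\Sq(\nu)$.

\begin{proof}[Proof of Theorem~\ref{prep}]
Let $\sigma_0=\aleph_1$, and let $\sigma_{\alpha+1}$ be the least supercompact
cardinal above $\sigma_\alpha$. For limit $\alpha$, let $\sigma_\alpha$ be the
least regular cardinal which is at least $\sup_{\beta<\alpha}\sigma_\beta$. We
obtain $W$ by the Reverse Easton iteration which uses
$\FS(\sigma_\alpha)*\Col(\sigma_\alpha,{<}\sigma_{\alpha+1})$ at
$\sigma_\alpha$.

After the stage $\sigma=\sigma_\alpha$, every set-length part of the remaining
iteration has a $\sigma$-tame dense subset. To see this, note that the later
collapses are ${<}\sigma^+$-closed, and that a union of $\sigma$ supports is a
support. On the conditions whose square coordinates are forced into the dense
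sets of Lemma~\ref{tame}, II plays coordinatewise by names for her strategies,
starting on each coordinate when it enters the support.

The forcing before stage $\sigma_\alpha$ has a dense subset of size at most
$\sigma_\alpha$. The usual factoring and counting arguments \cite{Baum83,Cum}
now show that $W$ satisfies ZFC and GCH, and that its uncountable regular
cardinals are the $\sigma_\alpha$. Later stages preserve $\Sq(\sigma_\alpha)$,
so (1) holds.

For (2), let $\sigma=\sigma_\alpha$ and let $V'$ be the model reached after
that stage. By the L\'evy--Solovay theorem, $\sigma_{\alpha+1}$ is supercompact
just before it is collapsed. Let $\FQ\in W$ be as in (2). Passing to a dense
subset, we may assume that $\FQ\subseteq\sigma$, so that $\FQ\in V'$. Any
instance $\FR,\dot S$ of $\FA(\sigma)$ in $W^{\FQ}$ is already an instance in
$(V')^{\FD\times\FQ}$, for some set-length part $\FD$ of the remaining
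iteration. Lemma~\ref{fa} gives a suitable sequence there. The rest of the
iteration is countably closed, so the sequence remains suitable.
\end{proof}

\section{The iteration}

Fix an admissible $f$ in $W$. For uncountable regular $\nu$ let
\[ A_\nu=\{\tau<\nu:\nu<f(\tau)\}. \]
If $\sigma<\nu$, then $A_\nu\cap\sigma\subseteq A_\sigma$. The next forcing is
a slight variant of the forcing $\FP(A,\lambda)$ of \cite{CDS}.

\begin{definition}
A \emph{column} at $\nu$ is a function $c\in\prod_{\tau\in A_\nu}\tau$ with
fewer than $\nu$ non-zero entries. A condition in $\FQ_\nu$ is a sequence $q$
of columns, of length $\lh(q)<\nu$, with the following property: for every
$\tau\in A_\nu$, the function $\beta\mapsto q(\beta)(\tau)$ works at each
$\alpha\le\lh(q)$ of cofinality $\tau$. The order is end-extension.
\end{definition}

Appending a column to a condition always gives a condition. The union of a
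decreasing $\omega$-sequence of conditions is a condition. Under GCH we have
$|\FQ_\nu|=\nu$.

\begin{lemma}\label{step}
Suppose that $\theta^*(\tau)\ge\nu$ for all $\tau\in A_\nu$. Then $\FQ_\nu$ is
${<}\nu$-strategically closed, and forces $\SNR(\nu,\tau)$ for all
$\tau\in A_\nu$. It also forces that the generic column is zero at stationarily
many points of $S^\nu_\omega$.
\end{lemma}

\begin{proof}
The strategy is that of \cite[Lemmas 6 and 8]{CDS}. For a game of length
$\eta<\nu$, fix witnesses $F^\tau$ to $\SNR(\eta+1,\tau)$ for $\tau\in A_\nu$
with $\tau\le\eta$. At stage $k$, II appends to the union of the earlier moves
the column with entries $F^\tau(k)$ for these $\tau$, and $0$ elsewhere. At a
stage $i$ of cofinality $\tau\in A_\nu$, the positions of her earlier columns
contain a club in the length of the union. The union is then a condition,
because $F^\tau$ works at $i$.

It follows that the generic sequence has length $\nu$, and its rows are the
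required witnesses. For the last claim, given a name for a club, build an
$\omega$-sequence of conditions whose lengths interleave with ordinals forced
into the club. Then append the zero column to the union.
\end{proof}

We iterate the $\FQ_\nu$ over $W$ with Easton support. A condition is a
function $p$ whose domain is a set of uncountable regular cardinals, bounded
below each inaccessible, such that $p(\nu)$ is a name for a member of
$\FQ_\nu$. We take one name from each class of names forced to be equal. Let
$\FP_\eta$ be the iteration below $\eta$.

\begin{lemma}\label{iter}
The iteration is countably closed, and preserves ZFC, GCH and cofinalities. For
every uncountable regular $\nu$:
\begin{enumerate}
\item $|\FP_\nu|\le\nu$, and $\FP_{\nu+1}$ has a dense subset of size at most
$\nu$;
\item $\FP_\nu$ forces that $\FQ_\nu$ is ${<}\nu$-strategically closed;
\item $\FP_{\nu+1}$ forces that the rest of the iteration is
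$(\nu+1)$-strategically closed.
\end{enumerate}
In the final model $\theta^*(\tau)\ge f(\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
This is the induction of \cite[Lemma 9]{CDS}, and only (2) is affected by
letting $A_\nu$ vary. If $\tau\in A_\nu$, then $\tau\in A_{\nu'}$ for every
regular $\nu'$ between $\tau$ and $\nu$. So witnesses to $\SNR(\nu',\tau)$ have
already been added, and they remain witnesses because cofinalities are
preserved. By Fact~\ref{least}, $\theta^*(\tau)\ge\nu$ at stage $\nu$, and
Lemma~\ref{step} applies. The same argument gives the last statement.
\end{proof}

\section{Threading the witnesses}

From now until the end of Section~\ref{refl} we fix $\sigma$ with
$\lambda=f(\sigma)<\infty$. We work in the extension $V_1$ of $W$ by
$\FP_{\sigma+1}$. In this model:
\begin{enumerate}
\item GCH and $\FA(\sigma)$ hold, and so does every $\Sq(\nu)$.
\item There are witnesses $F^\tau$ to $\SNR(\sigma,\tau)$ for
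$\tau\in A_\sigma$, and a stationary $B\subseteq S^\sigma_\omega$ on which they
all vanish.
\end{enumerate}
Let $\FP$ be the part of the iteration on the regular cardinals in
$(\sigma,\lambda]$, viewed as an Easton iteration in $V_1$. Let $\FP\res\eta$
be the set of its conditions with domain contained in $\eta$. The forcing $\FP$
adds no $\sigma$-sequences, and the forcing beyond it adds no subsets of
$\lambda$. So it suffices to prove the required reflection in $V_1^{\FP}$. Note
that $\sigma\in A_\nu$ for regular $\nu\in(\sigma,\lambda)$, while
$\sigma\notin A_\lambda$.

\begin{definition}
A \emph{schedule} is a sequence $\seq{y_i:i\in B}$ of partial functions from
the regular cardinals in $(\sigma,\lambda)$ to $\sigma$, such that for each
such cardinal $\nu$ and almost all $i\in B$, $y_i(\nu)$ is defined and at least
$i$.
\end{definition}

\begin{definition}
Fix a schedule. A \emph{run} of length $\xi\le\sigma$ is a sequence
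$\seq{(p_k,\delta_k):k<\xi}$ in which the $p_k\in\FP$ are decreasing, the
$\delta_k<\lambda$ are increasing and continuous, and the following hold.
\begin{enumerate}
\item[(R1)] If $k<k'<\xi$ and $\nu\in\dom(p_k)$, then $p_{k'}\res\nu$ forces
that $p_{k'}(\nu)$ is longer than $p_k(\nu)$.
\item[(R2)] Let $i<\xi$ be a limit ordinal and
$\nu\in\bigcup_{k<i}\dom(p_k)$. Then $p_i\res\nu$ forces that $p_i(\nu)$ has a
column $c$ in position $\ell_i(\nu)=\sup_{k<i}\lh(p_k(\nu))$, and that
\begin{itemize}
\item if $i\notin B$, then $c(\tau)=F^\tau(i)$ for all
$\tau\in A_\nu\cap\sigma$, and also $c(\sigma)=i$ when $\nu<\lambda$;
\item if $i\in B$ and $\nu\in\dom(y_i)$, then $c(\sigma)=y_i(\nu)$.
\end{itemize}
\end{enumerate}
\end{definition}

\begin{lemma}\label{runs}
\begin{enumerate}
\item If a run of length less than $\sigma$ ends with $(p,\delta)$, and
$p'\le p$ and $\delta<\delta'<\lambda$, then it can be continued by some
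$(p'',\delta')$ with $p''\le p'$.
\item Every run of limit length less than $\sigma$ can be continued.
\item The conditions in a run of length $\sigma$ have a lower bound.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), append a zero column to each coordinate of $p'$.

For (2) and (3), let the length be $\xi$. The set
$\bigcup_{k<\xi}\dom(p_k)$ is a legitimate domain, being a union of at most
$\sigma$ domains above $\sigma$. We define a lower bound $p$ on it by recursion
on $\nu$. It is enough to see that $p\res\nu$ forces the union of the
$p_k(\nu)$ to be a condition. In case (2) we can then append the column which
(R2) calls for.

By (R1) the length of the union has cofinality $\cf(\xi)$, so there is nothing
to check unless $\cf(\xi)\in A_\nu$. In that case the positions $\ell_i(\nu)$,
for large limit $i<\xi$, form a club in this length.

Suppose $\cf(\xi)=\tau<\sigma$. Then $F^\tau$ is strictly increasing on a club
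in $\xi$, which meets $B$ at most once. So the $\tau$-entry in position
$\ell_i(\nu)$ is $F^\tau(i)$ for almost all $i<\xi$, and these entries increase
on a club.

Suppose instead that $\xi=\sigma$. Then $\nu<\lambda$, and the $\sigma$-entry
in position $\ell_i(\nu)$ is at least $i$ for almost all $i$, by the definition
of a schedule. Now apply Lemma~\ref{works}.
\end{proof}

Let $\FR$ be the set of runs of successor length less than $\sigma$, ordered by
end-extension. Let $\pi(t)$ be the last condition in the run $t$. By
Lemma~\ref{runs}, $\FR$ is ${<}\sigma$-closed, $\pi:\FR\to\FP$ is a projection,
and $\FR$ adds a run of length $\sigma$. We write $\dot\delta_i$ for the
ordinals of this generic run.

\section{Preserving stationarity}

Since $f$ is admissible, we are in one of four cases.
\begin{enumerate}
\item[I.] $\lambda$ is not the successor of a singular cardinal.
\item[II.] $\lambda=\mu^+$, where $\mu$ is singular and $\cf(\mu)=\omega$.
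\item[III.] $\lambda=\mu^+$, where $\mu$ is singular and $\cf(\mu)=\sigma$.
\item[IV.] $\lambda=\mu^+$, where $\mu$ is singular and $\cf(\mu)=\chi>\sigma$.
\end{enumerate}
Let $\lambda^-$ be $\lambda$ in Case I, and $\mu$ otherwise. By
Lemma~\ref{iter}(1), for each $\eta<\lambda^-$ we may fix a dense
$D_\eta\subseteq\FP\res\eta$ of size less than $\lambda$.

In Case IV we cannot preserve all stationary sets, by Lemma~\ref{large}, and we
need some preparation. Enumerate $\FP\res\mu$ as
$\seq{w_\alpha:\alpha<\lambda}$. Say that $w'$ \emph{dominates $w$ above
$\eta$} iff for every $\nu\in\dom(w)\setminus\eta$, we have $\nu\in\dom(w')$
and $w'\res\nu$ forces $\lh(w(\nu))\le\lh(w'(\nu))$. Say that $w'$
\emph{dominates} $w$ iff this holds for some $\eta<\mu$. Both properties pass
to extensions of $w'$.

\begin{definition}
In Case IV, let $y\in V_1$ map the regular cardinals in $(\sigma,\mu)$ to
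$\sigma$, and let $G$ be $\FP$-generic. Then $S(y)$ is the set of
$\delta\in S^\lambda_\omega$ for which there are a decreasing sequence
$\seq{q_n:n<\omega}$ from $\{w_\alpha:\alpha<\delta\}$ and a lower bound
$q_\omega\in G\cap\FP\res\mu$ such that
\begin{enumerate}
\item each $w_\alpha$ with $\alpha<\delta$ is dominated by some $q_n$;
\item for $\nu\in\bigcup_n\dom(q_n)$, $q_\omega\res\nu$ forces that
$q_\omega(\nu)$ has a column in position $\sup_n\lh(q_n(\nu))$, whose
$\sigma$-entry is $y(\nu)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{sy}
$S(y)$ is stationary in $V_1[G]$.
\end{lemma}

\begin{proof}
We first show that for $\beta<\lambda$, every $w\in\FP\res\mu$ has an extension
which dominates all the $w_\alpha$ with $\alpha<\beta$. Let
$\seq{\kappa_\zeta:\zeta<\chi}$ be a continuous increasing sequence of
cardinals above $\chi$ with limit $\mu$. Write $\beta$ as an increasing union
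of sets $I_\zeta$ with $|I_\zeta|\le\kappa_\zeta$. Each regular
$\nu\in(\kappa_0,\mu)$ lies in some interval
$(\kappa_\zeta,\kappa_{\zeta+1}]$. If $\nu\in\dom(w_\alpha)$ for some
$\alpha\in I_\zeta$, prolong $w(\nu)$ past the lengths of all these
$w_\alpha(\nu)$. This is possible because $|I_\zeta|<\nu$. For the same reason
the new domain is bounded below every inaccessible.

Now let $p_0\in\FP$ and let $\dot C$ name a club in $\lambda$. Choose
decreasing $p_n$ and increasing $\alpha_n<\lambda$ such that
$q_n=p_{n+1}\res\mu$ dominates all $w_\alpha$ with $\alpha<\alpha_n$, $q_n$ is
enumerated before $\alpha_{n+1}$, and $p_{n+1}$ forces that $\dot C$ meets
$(\alpha_n,\alpha_{n+1})$. Take the union of the $p_n$ at each coordinate
$\nu$, and for $\nu<\mu$ append a column with $\sigma$-entry $y(\nu)$. The
resulting condition forces $\sup_n\alpha_n\in\dot C\cap\dot S(y)$.
\end{proof}

The next lemma is the heart of the proof. The game in Step 1 is of the kind
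used for mutual stationarity by Foreman and Magidor \cite{FM}.

\begin{lemma}\label{key}
Let $\seq{y_i:i\in B}$ be a schedule. Let $p_*\in\FP$ force that each
$\dot S_i$, for $i\in B$, is a stationary subset of $S^\lambda_\omega$.
In Case III, assume that each $\dom(y_i)$ is bounded in $\mu$.
In Case IV, assume that each $y_i$ agrees on a final segment of $\mu$ with some
$y'_i$ such that $p_*\Vdash\dot S_i\subseteq\dot S(y'_i)$.

Then every $t_0\in\FR$ with $\pi(t_0)\le p_*$ forces that
$\{i\in B:\dot\delta_i\in\dot S_i\}$ is stationary in $\sigma$.
\end{lemma}

\begin{proof}
Let $\dot C$ be an $\FR$-name for a club in $\sigma$. As $t_0$ is arbitrary, it
suffices to find $i\in B$ and an extension of $t_0$ which forces $i\in\dot C$
and $\dot\delta_i\in\dot S_i$. Let $G$ be $\FP$-generic over $V_1$ with
$\pi(t_0)\in G$. In $V_1[G]$ the set $B$ is stationary. Moreover any $\sigma$
members of $G$ have a lower bound in $G$, since $\FP$ is
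$(\sigma+1)$-strategically closed.

\medskip\noindent\emph{Step 1: choosing $i$.}
For $i\in B$ consider the following game in $V_1[G]$. In round $n$, player I
plays a finite $a_n\subseteq G$ and ordinals $\beta_n<\lambda$ and $\xi_n<i$.
Player II must answer with $t_{n+1}\le t_n$ in $\FR$ such that
\begin{enumerate}
\item[(a)] $\pi(t_{n+1})\in G$, and it is below every member of $a_n$;
\item[(b)] the last ordinal of $t_{n+1}$ is greater than $\beta_n$;
\item[(c)] $t_{n+1}\Vdash\gamma\in\dot C$ for some $\gamma$ with
$\xi_n<\gamma<\lh(t_{n+1})$;
\item[(d)] $\lh(t_{n+1})<i$.
\end{enumerate}
II wins iff she can always answer. By Lemma~\ref{runs} and the genericity of
$G$, an answer satisfying (a)--(c) always exists.

We claim that II has a winning strategy for some $i\in B$. The games are
closed, so otherwise I has a winning strategy $\Sigma_i$ for each $i\in B$. Let
$\Omega$ be large, and take a countable $N\prec H(\Omega)^{V_1[G]}$ containing
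$\seq{\Sigma_i:i\in B}$ and the other data, with $i=\sup(N\cap\sigma)\in B$. We
defeat $\Sigma_i$ with answers from $N$.

Suppose that the answers so far lie in $N$. The strategies $\Sigma_{i'}$
together make at most $\sigma$ replies to them. So by elementarity there are
$u\in G\cap N$ below all the conditions in these replies, and
$\beta\in N\cap\lambda$ above all their ordinals $\beta_n$. Choose
$\xi\in N\cap\sigma$ above the ordinal $\xi_n$ played by $\Sigma_i$. In $N$
there is an answer to $(\{u\},\beta,\xi)$ satisfying (a)--(c), and it satisfies
(d) because its length is in $N\cap\sigma$. This proves the claim. Fix such an
$i$, and a winning strategy $\Sigma$ for II.

\medskip\noindent\emph{Step 2: choosing $\delta$.}
Take a new $N\prec H(\Omega)^{V_1[G]}$, of size less than $\lambda$ and
containing $\Sigma$ and all the data, such that $N\cap\lambda=\delta\in S_i$.
Then $D_\eta\subseteq N$ for all $\eta<\min(\delta,\lambda^-)$. In Cases
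II--IV we have $\mu<\delta$. If the moves of I come from $N$, so do the answers
of $\Sigma$.

Choose $p^0\in G$ below $\pi(t_0)$ which forces all this, for these $i$ and
$\delta$ and for some names $\dot\Sigma,\dot N$. In Case IV fix $\seq{q_n}$ and
$q_\omega$ witnessing $\delta\in S(y'_i)$, and arrange that $p^0\le q_\omega$.
Each $q_n$ is then forced to be in $\dot N\cap\dot G$. We now discard $G$ and
work in $V_1$.

\medskip\noindent\emph{Step 3: catching up.}
Fix sequences $\seq{\beta_n}$ and $\seq{\xi_n}$ increasing to $\delta$ and $i$.
We build decreasing conditions $p^n\in\FP$, runs $t_n$, and non-decreasing
ordinals $\eta_n<\min(\delta,\lambda^-)$. Writing $s_n=\pi(t_n)$, we maintain
that $p^n\le s_n$, and that $p^n$ forces $t_1,\dots,t_n$ to be the answers of
$\dot\Sigma$ in a partial play lying in $\dot N$.

Given $p^n$ and $t_n$, choose $\eta_n$ as follows.
\begin{enumerate}
\item[I.] Take $\eta_n$ above $\dom(s_n)\cap\lambda$. This set is bounded in
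$\lambda$ and is forced to be in $\dot N$, so it is bounded in $\delta$.
\item[II.] Arrange that the $\eta_n$ tend to $\mu$.
\item[III.] Take $\eta_n$ above $\dom(y_i)$.
\item[IV.] Take $\eta_n$ so large that $y_i$ and $y'_i$ agree from $\eta_n$ on,
and some $q_m$ dominates $s_n\res\mu$ above $\eta_n$. This is possible because
$s_n\res\mu$ is forced to be in $\dot N$, and so is enumerated before $\delta$.
\end{enumerate}
Pick $u_n\in D_{\eta_n}$ below $p^n\res\eta_n$. The condition
$u_n\cup p^n\res[\eta_n,\lambda]$ extends $p^n$ and forces
$u_n\in\dot N\cap\dot G$. Let I play $\beta_n$, $\xi_n$ and $a_n=\{u_n\}$, or
$a_n=\{u_n,q_n\}$ in Case IV. Extend this condition to $p^{n+1}$ which decides
the answer $t_{n+1}$ and lies below $s_{n+1}$. Thus
\[ p^n\le s_n\qquad\text{and}\qquad s_{n+1}\le p^n\res\eta_n. \tag{$*$} \]

The union $t$ of the $t_n$ is a run of length $i$ whose ordinals have supremum
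$\delta$. Define $p$ on $\bigcup_n\dom(p^n)$ by letting $p(\nu)$ be the union
of the $p^n(\nu)$ followed by one more column. This column has $\sigma$-entry
$y_i(\nu)$ if $\nu\in\dom(y_i)$, and is zero in all other entries. Then $p$ is
a lower bound of the $p^n$.

We check that $(p,\delta)$ continues $t$. Clause (R1) is clear. For (R2) let
$\nu\in\bigcup_n\dom(s_n)$. Since $p(\nu)$ is longer than
$\ell_i(\nu)=\sup_n\lh(s_n(\nu))$, the required column exists. As $i\in B$, it
only remains to check its $\sigma$-entry when $\nu\in\dom(y_i)$.

If $\nu<\eta_n$ for some $n$, then by $(*)$ the $s_n(\nu)$ and the $p^n(\nu)$
are forced by $p\res\nu$ to have the same union. So the column in position
$\ell_i(\nu)$ is the one we appended. By the choice of the $\eta_n$, this
covers every $\nu$ in Cases I--III.

In Case IV, suppose that $\nu\ge\eta_n$ for all $n$. Then $p\res\nu$ forces
that each $s_n(\nu)$ is no longer than some $q_m(\nu)$, and that $s_{m+1}(\nu)$
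extends $q_m(\nu)$. Hence $\ell_i(\nu)=\sup_m\lh(q_m(\nu))$. Since
$p\le q_\omega$, the $\sigma$-entry in this position is $y'_i(\nu)=y_i(\nu)$.

So $t$ followed by $(p,\delta)$ is a condition in $\FR$. It forces
$i\in\dot C$ by (c). It forces $\dot\delta_i=\delta\in\dot S_i$ because
$p\le p^0$.
\end{proof}

\section{The reflection}\label{refl}

\begin{lemma}\label{apply}
Under the hypotheses of Lemma~\ref{key}, there are $p\le p_*$ and
$\alpha\in S^\lambda_\sigma$ such that $p$ forces
$\bigcup_{i\in B}\dot S_i$ to reflect at $\alpha$.
\end{lemma}

\begin{proof}
Apply $\FA(\sigma)$ to the part of $\FR$ below the run $\seq{(p_*,0)}$, with
the name for $\{i\in B:\dot\delta_i\in\dot S_i\}$. Take the union of the
resulting sequence, and prolong it if necessary to a run
$\seq{(p_k,\delta_k):k<\sigma}$. For stationarily many $i\in B$, some initial
segment of this run, of length greater than $i$, forces
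$\delta_i\in\dot S_i$. Since $\pi$ is a projection, some $p_k$ forces the same
in $\FP$.

Let $p$ be a lower bound of the $p_k$, as given by Lemma~\ref{runs}(3), and let
$\alpha=\sup_k\delta_k$. These are as required, because $\FP$ adds no subsets
of $\sigma$.
\end{proof}

In Cases I and II, use the schedule with $y_i(\nu)=i$ for all $\nu$. In Case
III, fix $\seq{\mu_i:i<\sigma}$ increasing to $\mu$, and let $y_i(\nu)=i$ for
$\nu<\mu_i$, leaving it undefined elsewhere. Given any name $\dot S$ for a
stationary subset of $S^\lambda_\omega$, Lemma~\ref{apply} applies below every
condition with $\dot S_i=\dot S$. So $\FP$ forces
$\Refl(\lambda,\sigma,\omega)$ in these three cases.

In Case IV, suppose for a contradiction that some condition forces $\dot F$ to
witness $\SNR(\lambda,\sigma)$. Let $G$ be a generic filter containing this
condition. Let the sets $Z_\xi$ be as in Lemma~\ref{squse}(2), for a witness to
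$\Sq(\chi)$ in $V_1$. By Fodor's Lemma some $Z_\xi$ is stationary in $V_1[G]$.
In $V_1$, fix functions $\seq{h_\zeta:\zeta<\chi}$ as in that lemma for this
$\xi$.

Fix also $\seq{\mu_\zeta:\zeta<\chi}\in V_1$ increasing to $\mu$, and let
$\zeta(\nu)$ be the least $\zeta$ with $\nu<\mu_\zeta$. For $\gamma<\chi$
define
\[
y^\gamma(\nu)=\begin{cases}
h_{\zeta(\nu)}(\gamma)&\text{if }\gamma<\zeta(\nu),\\
0&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{sy}, for each $\gamma$ some fibre of $F$ has stationary
intersection with $S(y^\gamma)$. Since $\chi>\sigma$, a single fibre
$F^{-1}\{v\}$ does so for an unbounded set $\Gamma$ of $\gamma<\chi$. Let
$\varepsilon\in Z_\xi$ be a limit point of $\Gamma$, and let
$\seq{\gamma_i:i<\sigma}$ be an increasing sequence from $\Gamma$ cofinal in
$\varepsilon$. This sequence is in $V_1$. For $i\in B$ let
\[
y_i(\nu)=\begin{cases}
y^{\gamma_i}(\nu)&\text{if }\zeta(\nu)\ge\varepsilon,\\
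i&\text{otherwise.}\end{cases}
\]
If $\zeta(\nu)\ge\varepsilon$, then $h_{\zeta(\nu)}(\gamma_i)$ tends to
$\sigma$ with $i$, and so is at least $i$ for almost all $i$. Thus
$\seq{y_i:i\in B}$ is a schedule. Also $y_i$ agrees with $y^{\gamma_i}$ above
$\mu_\varepsilon$.

Let $p_*\in G$ force that $\dot F$ is a witness, and that each
$\dot S_i=\dot F^{-1}\{v\}\cap\dot S(y^{\gamma_i})$ is stationary. By
Lemma~\ref{apply}, an extension of $p_*$ forces that $\dot F^{-1}\{v\}$
reflects at a point of cofinality $\sigma$. This contradicts Lemma~\ref{works}.

In all four cases, therefore, $\theta^*(\sigma)\le f(\sigma)$ in the final
model. The reverse inequality is in Lemma~\ref{iter}, and Theorem~\ref{main} is
proved.

\section{Two-valued patterns}

If only the values $\sigma^+$ and $\infty$ are wanted, a much simpler argument
gives the exact consistency strength. As in \cite{CDS}, we collapse over a
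model which already has the witnesses.

\begin{theorem}\label{mahlo}
Assume $V=L$ and a proper class of Mahlo cardinals, and let $X$ be a class of
ordinals. There is a class-generic extension in which, for every uncountable
regular $\aleph_\alpha$,
\[
\theta^*(\aleph_\alpha)=\begin{cases}
\aleph_{\alpha+1}&\text{if }\alpha\in X,\\
\infty&\text{otherwise.}\end{cases}
\]
With weakly compact cardinals in place of Mahlo cardinals, we may also have
$\Refl(\aleph_{\alpha+1},\aleph_\alpha,\rho)$ for all regular
$\rho<\aleph_\alpha$ whenever $\alpha\in X$ and $\alpha+1\notin X$.

Conversely, ZFC proves that if $\theta^*(\sigma)=\sigma^+$, then $\sigma^+$ is
Mahlo in $L$.
\end{theorem}

\begin{proof}
Define a continuous sequence with $\kappa_1=\aleph_1$ as follows. If
$\kappa_\alpha$ is regular and $\alpha\in X$, call $\alpha$ \emph{active}, and
let $\kappa_{\alpha+1}$ be the next Mahlo cardinal. Otherwise let
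$\kappa_{\alpha+1}=\kappa_\alpha^+$. Force with the Reverse Easton iteration of
$\Col(\kappa_\alpha,{<}\kappa_{\alpha+1})$ over the active $\alpha$. In the
extension $\kappa_\alpha=\aleph_\alpha$. Each regular cardinal of $L$ either
remains regular or acquires cofinality $\kappa_\alpha$ for an active $\alpha$.

Let $\sigma=\kappa_\alpha$ be regular. If $\alpha\notin X$, no new points of
cofinality $\sigma$ appear. So the witnesses which global square provides in
$L$ remain witnesses, and $\theta^*(\sigma)=\infty$.

If $\alpha\in X$, then $\kappa=\kappa_{\alpha+1}$ is still Mahlo when we reach
$\Col(\sigma,{<}\kappa)$. Let $F:\kappa\to\sigma$ be in the extension by this
collapse. By the $\kappa$-c.c.\ there is an inaccessible
$\iota\in(\sigma,\kappa)$ such that $F\res\iota$ is added by
$\Col(\sigma,{<}\iota)$. In that intermediate model $\iota=\sigma^+$, so $F$ is
constant on a stationary subset of $S^\iota_\omega$. The rest of the collapse
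keeps this set stationary and gives $\iota$ cofinality $\sigma$. Hence $\kappa$
weakly reflects at $\sigma$.

The remaining iteration is ${<}\kappa$-closed, and so cannot add a witness to
$\SNR(\kappa,\sigma)$. Indeed, deciding a name for a witness along a decreasing
$\kappa$-sequence would produce a witness in the ground model.

If $\kappa$ is weakly compact, Baumgartner's theorem \cite{Baum76} says that
$\Col(\sigma,{<}\kappa)$ forces $\Refl(\kappa,\sigma,\rho)$ for all regular
$\rho<\sigma$. If $\alpha+1\notin X$, no subsets of $\kappa$ are added later.

For the converse, $\square_\sigma$ implies $\SNR(\sigma^+,\sigma)$, and by
Jensen \cite{Jen} it holds unless $\sigma^+$ is Mahlo in $L$.
\end{proof}

Theorem~\ref{main} is exact over $W$, and by Theorem~\ref{silver} admissibility
is necessary in every model with good scales. We have not classified the values
which $\theta^*$ can take when there are bad points, and some inadmissible
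values do occur there. An example is given by the main theorem of \cite{DS03},
applied to $\sigma=\kappa^{+\omega_1+1}$, where $\kappa$ is the critical point
of the embedding used in that paper. Under GCH, the pairs left open are those
of the form $\theta^*(\rho^+)=\mu^+$ with $\omega<\cf(\mu)\le\rho$ and
$\cf(\rho)\le\cf(\mu)$. We also make no claim that the supercompact cardinals
in Theorem~\ref{main} are optimal.

\end{document}
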